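\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sd}{\textup{Sd}}
\newcommand{\rk}{\textup{rk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Relative homology and expected Betti numbers\\ in barycentric subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sd^d(K)$ be the $d$-th barycentric subdivision of a finite simplicial complex $K$. Salepci and Welschinger showed that the expected Betti numbers of its random subcomplexes, once normalized, have limits independent of $K$. We give a short proof of this theorem, which uses only the exact sequence of a pair and a geometric series. We also obtain their monotony theorem by adding one simplex at a time.
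\end{abstract}

\section{Introduction}
\subsection{Universal limits}

Let $K$ be a finite simplicial complex of dimension $n>0$ and let $k\in\{1,\ldots,n\}$. To a cochain $\epsilon\in C^{k-1}(K;\Z/2\Z)$, N.~Salepci and J.-Y.~Welschinger \cite{SW17} associated the subcomplex $V_\epsilon$ of the barycentric subdivision $\Sd(K)$ which is dual to the coboundary of $\epsilon$, see Definition~\ref{Defn_V}. Given $\nu\in[0,1]$, let $\mu_\nu$ be the probability measure under which the values of $\epsilon$ on the $(k-1)$-simplices are independent, each being $0$ with probability $\nu$. Performing this construction on the $d$-th subdivision $\Sd^d(K)$ leads to the expected Betti numbers
$$\E_{\nu,d}(b_p;K)=\int_{C^{k-1}(\Sd^d(K);\Z/2\Z)}\dim H_p(V_\epsilon;\Z/2\Z)\,d\mu_\nu(\epsilon).$$
How do they grow with $d$? Upper and lower estimates were found in \cite{SW17}, and the existence of a universal limit is Theorem~1.1 of \cite{SW18}. Our purpose is to give a simpler proof of the latter, which we state with an error term. We write $f_i(K)$ for the number of $i$-simplices of $K$ and $f_*(K)$ for its total number of simplices.

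\begin{thm}[Salepci--Welschinger]\label{Thm_Limit}
Let $1\leq k\leq n$, $0\leq p\leq n-k$ and $\nu\in[0,1]$. There is a real number $e_{p,\nu}(n,k)$ such that every finite simplicial complex $K$ of dimension $n$ satisfies
$$\lim_{d\to+\infty}\frac{\E_{\nu,d}(b_p;K)}{f_n(K)(n+1)!^d}=e_{p,\nu}(n,k).$$
Moreover, the $d$-th term differs from the limit by at most $c(n)\frac{f_*(K)}{f_n(K)}(n+1)^{-d}$, where $c(n)$ depends only on $n$.
\end{thm}

The proof in \S~2.2 of \cite{SW18} covers $V_\epsilon$ by two open sets adapted to an intermediate subdivision $\Sd^{d-m}(K)$ and constructs compatible deformation retractions. It then bounds three Mayer--Vietoris error terms, uniformly in $m$, by means of the asymptotics of face numbers \cite{BW,DPS}. We work instead with homology relative to the $(n-1)$-skeleton of $K$. This homology is exactly additive over the $n$-simplices, so that its expected dimension depends on $K$ only through the factor $f_n(K)$. The resulting estimate, Proposition~\ref{Prop_Rel}, expresses universality. Applied to a simplex and to its first subdivision, it also yields convergence. Open covers, retractions, the second scale $m$ and the results of \cite{BW,DPS} are thus no longer needed.

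We retain from \cite{SW18} the idea that a skeleton of codimension one is negligible, and the rate $(n+1)^{-d}$ is implicit in the estimates given there. The near additivity of Betti numbers also underlies the laws of large numbers of Yogeshwaran, Subag and Adler \cite{YSA} and of Hiraoka and Tsunoda \cite{HT}. The comparison of two consecutive subdivisions of a simplex, followed by the summation of a geometric series, was used by O.~Knill \cite{K} for the spectrum of the graph Laplacian (see \cite{Ma} for spectral limits under other subdivisions). Finally, when $p=0$ our relative Betti number counts the components which avoid the boundary, as Nazarov and Sodin \cite{NS} do for nodal sets.

\subsection{Codimension one}

When $k=1$, the simplices on which $\epsilon$ is constant form a subcomplex $K_0^\epsilon$ of $K$. In \cite{SW18}, the limit $e_{p,\nu}(n,1)$ is estimated by comparing the expectation $\E_\nu(b_p(K_0^\epsilon))$ with
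$$M_{p,\nu}(K)=\pi_p\,b_p(K)+(\pi_p-\pi_{p+1})\sum_{i=p+1}^{\dim K}(-1)^{i+1-p}\big(f_i(K)-b_i(K)\big).$$
Here $\pi_i=\nu^{i+1}+(1-\nu)^{i+1}$ is the probability that a given $i$-simplex lies in $K_0^\epsilon$, so that $\pi_p-\pi_{p+1}=\nu(1-\nu)(\nu^p+(1-\nu)^p)$. This comparison is the monotony theorem, Theorem~1.6 of \cite{SW18}.

\begin{thm}[Salepci--Welschinger]\label{Thm_Mon}
If $L$ is a subcomplex of a finite simplicial complex $K$, then for all $p\in\N$ and $\nu\in[0,1]$,
$$0\leq M_{p,\nu}(L)-\E_\nu(b_p(L_0^\epsilon))\leq M_{p,\nu}(K)-\E_\nu(b_p(K_0^\epsilon)).$$
\end{thm}

The original proof chooses compatible complements to the spaces of cycles. In \S~\ref{Sect_Mon}, which is not needed for Theorem~\ref{Thm_Limit}, we get both inequalities at once by inserting the simplices one by one, as in the algorithm of Delfinado and Edelsbrunner \cite{DE}.

\tableofcontents

\section{Convergence of the expected Betti numbers}\label{Sect_Conv}

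All chains, cochains and Betti numbers have coefficients in $\Z/2\Z$. We write $K^{[n]}$ for the set of $n$-simplices of $K$, $K^{(n-1)}$ for its $(n-1)$-skeleton and $\Delta_n$ for the standard $n$-simplex. The parameters $n,k,p,\nu$ of Theorem~\ref{Thm_Limit} are fixed throughout this section.

\subsection{Relative Betti numbers}

The simplices of $\Sd(K)$ are the $[\hat\sigma_0,\ldots,\hat\sigma_q]$, where $\sigma_0\subsetneq\cdots\subsetneq\sigma_q$ are simplices of $K$ and $\hat\sigma_i$ is the barycenter of $\sigma_i$. The closed block dual to $\tau\in K$ consists of those for which $\tau\subset\sigma_0$.

\begin{defn}[\cite{SW17}]\label{Defn_V}
For $\epsilon\in C^{k-1}(K)$, the complex $V_\epsilon$ is the union of the closed blocks dual to the $k$-simplices on which the coboundary of $\epsilon$ equals $1$. That is, $[\hat\sigma_0,\ldots,\hat\sigma_q]\in V_\epsilon$ if and only if this coboundary equals $1$ on some $k$-face of $\sigma_0$.
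\end{defn}

This condition involves only the restriction of $\epsilon$ to $\sigma_0$. For every subcomplex $L$ of $K$, we therefore have
\begin{equation}\label{Eqn_Loc}
V_\epsilon\cap\Sd(L)=V_{\epsilon|_L},
\end{equation}
and $\epsilon|_L$ has law $\mu_\nu$ when $\epsilon$ does. For $d\geq0$, we introduce the expected relative Betti number
$$r_d=\int_{C^{k-1}(\Sd^d(\Delta_n))}b_p(V_\epsilon,V_\epsilon\cap\partial\Delta_n)\,d\mu_\nu(\epsilon),$$
where $b_p(V,W)=\dim H_p(V,W)$.

\begin{prop}\label{Prop_Rel}
For every finite simplicial complex $K$ of dimension $n$ and every $d\geq0$,
$$\big|\E_{\nu,d}(b_p;K)-f_n(K)\,r_d\big|\leq 2^nf_*(K)\,n!^{d+1}.$$
\end{prop}

\begin{proof}
Let $\epsilon\in C^{k-1}(\Sd^d(K))$ and $W_\epsilon=V_\epsilon\cap\Sd^{d+1}(K^{(n-1)})$. A simplex of $V_\epsilon$ which is not in $W_\epsilon$ lies in exactly one $n$-simplex $\sigma$ of $K$. Its faces lie in $\sigma$ too, and belong to $W_\epsilon$ exactly when they lie in $\partial\sigma$. The relative simplicial chain complex thus splits as
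$$C_*(V_\epsilon,W_\epsilon)=\bigoplus_{\sigma\in K^{[n]}}C_*(V_\epsilon\cap\sigma,V_\epsilon\cap\partial\sigma).$$
By (\ref{Eqn_Loc}), applied to $\Sd^d(\sigma)\subset\Sd^d(K)$, the $p$-th Betti number of each summand has expectation $r_d$. Hence $b_p(V_\epsilon,W_\epsilon)$ has expectation $f_n(K)\,r_d$.

Next, the exact sequence $H_p(W_\epsilon)\to H_p(V_\epsilon)\to H_p(V_\epsilon,W_\epsilon)\to H_{p-1}(W_\epsilon)$ gives
$$|b_p(V_\epsilon)-b_p(V_\epsilon,W_\epsilon)|\leq b_p(W_\epsilon)+b_{p-1}(W_\epsilon)\leq f_*(W_\epsilon).$$
After $d+1$ subdivisions, a simplex of $K$ of dimension $i<n$ is cut into $(i+1)!^{d+1}\leq n!^{d+1}$ simplices of dimension $i$, each with at most $2^n$ faces. So $f_*(W_\epsilon)\leq 2^nf_*(K)\,n!^{d+1}$, and we conclude by taking expectations.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_Limit}}

\begin{proof}[Proof of Theorem~\ref{Thm_Limit}]
Set $u_d=r_d/(n+1)!^d$ and $a(K)=2^n\,n!\,f_*(K)/f_n(K)$. Proposition~\ref{Prop_Rel} reads
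\begin{equation}\label{Eqn_Main}
\left|\frac{\E_{\nu,d}(b_p;K)}{f_n(K)(n+1)!^d}-u_d\right|\leq\frac{a(K)}{(n+1)^d}.
\end{equation}
The fraction on the left takes the same value for $\Sd(\Delta_n)$ at step $d$ as for $\Delta_n$ at step $d+1$, because $\Sd^d(\Sd(\Delta_n))=\Sd^{d+1}(\Delta_n)$ and $f_n(\Sd(\Delta_n))=(n+1)!$. Therefore
$$|u_{d+1}-u_d|\leq\frac{C}{(n+1)^d},\qquad\text{where } C=a(\Sd(\Delta_n))+a(\Delta_n).$$
Since $n+1\geq2$, these increments are summable. The sequence $(u_d)$, which does not involve $K$, thus has a limit $e_{p,\nu}(n,k)$, and $|u_d-e_{p,\nu}(n,k)|\leq 2C(n+1)^{-d}$. Together with (\ref{Eqn_Main}), this proves the theorem with $c(n)=2^n\,n!+2C$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item For $p=0$, $r_d$ is the expected number of components of $V_\epsilon$ disjoint from $\partial\Delta_n$. The proof shows that these components alone account for $e_{0,\nu}(n,k)$, which is the equality stated in Theorem~1.3 of \cite{SW18}.
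\item The function $\nu\mapsto e_{p,\nu}(n,k)$ is continuous on $[0,1]$, being a uniform limit of polynomials.
\item The rate $(n+1)^{-d}$ cannot be improved for all $K$ when $p+k\leq n-1$ and $e_{p,\nu}(n-1,k)>0$. Indeed, by Theorem~\ref{Thm_Limit} in dimension $n-1$, the normalized expectations for $\Delta_n\sqcup\Delta_{n-1}$ and for $\Delta_n$ differ by a quantity equivalent to $e_{p,\nu}(n-1,k)(n+1)^{-d}$.
\end{enumerate}
\end{rem}

\section{Monotony in codimension one}\label{Sect_Mon}

We now take $k=1$. Let $\rk_i(K)$ be the rank of $\partial:C_i(K)\to C_{i-1}(K)$, with $\rk_0=0$, and set
$$\delta_i(K)=\E_\nu(\rk_i(K_0^\epsilon))-\pi_i\,\rk_i(K).$$

\begin{prop}\label{Prop_Delta}
If $L$ is a subcomplex of a finite simplicial complex $K$, then $0\leq\delta_i(L)\leq\delta_i(K)$ for every $i\in\N$.
\end{prop}

\begin{proof}
As $\delta_i(\emptyset)=0$, only the second inequality needs a proof. By adding simplices in order of increasing dimension, we may assume that $K=L\cup\{\sigma\}$. We may also assume that $\dim\sigma=i$, since otherwise $\delta_i$ is unchanged.

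If $\partial\sigma\in\partial C_i(L)$, then $\rk_i(K)=\rk_i(L)$, while $\rk_i(K_0^\epsilon)\geq\rk_i(L_0^\epsilon)$ for every $\epsilon$. So $\delta_i(K)\geq\delta_i(L)$. If not, then $\rk_i(K)=\rk_i(L)+1$, and $\partial\sigma$ does not lie in the smaller space $\partial C_i(L_0^\epsilon)$ either. The difference $\rk_i(K_0^\epsilon)-\rk_i(L_0^\epsilon)$ is then the indicator of the event $\sigma\in K_0^\epsilon$, which has probability $\pi_i$. So $\delta_i(K)=\delta_i(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Mon}]
Every finite complex satisfies $f_i-b_i=\rk_i+\rk_{i+1}$. The alternating sum in $M_{p,\nu}(K)$ therefore telescopes to $\rk_{p+1}(K)$, and
\begin{align*}
M_{p,\nu}(K)&=\pi_pf_p(K)-\pi_p\,\rk_p(K)-\pi_{p+1}\,\rk_{p+1}(K),\\
\E_\nu(b_p(K_0^\epsilon))&=\pi_pf_p(K)-\E_\nu(\rk_p(K_0^\epsilon))-\E_\nu(\rk_{p+1}(K_0^\epsilon)).
\end{align*}
The difference of these two lines is $\delta_p(K)+\delta_{p+1}(K)$. The same holds for $L$, and Proposition~\ref{Prop_Delta} gives both inequalities.
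\end{proof}

\addcontentsline{toc}{part}{References}
\begin{thebibliography}{10}

\bibitem{BW}
F.~Brenti and V.~Welker.
\newblock $f$-vectors of barycentric subdivisions.
\newblock {\em Math. Z.}, 259:849--865, 2008.

\bibitem{DE}
C.~J.~A. Delfinado and H.~Edelsbrunner.
\newblock An incremental algorithm for Betti numbers of simplicial complexes on the 3-sphere.
\newblock {\em Comput. Aided Geom. Design}, 12:771--784, 1995.

\bibitem{DPS}
E.~Delucchi, A.~Pixton, and L.~Sabalka.
\newblock Face vectors of subdivided simplicial complexes.
\newblock {\em Discrete Math.}, 312:248--257, 2012.

\bibitem{HT}
Y.~Hiraoka and K.~Tsunoda.
\newblock Limit theorems for random cubical homology.
\newblock arXiv:1612.08485, 2016.

\bibitem{K}
O.~Knill.
\newblock Universality for Barycentric subdivision.
\newblock arXiv:1509.06092, 2015.

\bibitem{Ma}
J.~M\"arte.
\newblock Universal limit theorem for spectra of iterated inclusion-uniform subdivisions.
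\newblock arXiv:2212.03006, 2022.

\bibitem{NS}
F.~Nazarov and M.~Sodin.
\newblock Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions.
\newblock {\em Zh. Mat. Fiz. Anal. Geom.}, 12:205--278, 2016.

\bibitem{SW17}
N.~Salepci and J.-Y. Welschinger.
\newblock Asymptotic topology of random subcomplexes in a finite simplicial complex.
\newblock arXiv:1706.02204, 2017.

\bibitem{SW18}
N.~Salepci and J.-Y. Welschinger.
\newblock Tilings, packings and expected Betti numbers in simplicial complexes.
\newblock arXiv:1806.05084, 2018.

\bibitem{YSA}
D.~Yogeshwaran, E.~Subag, and R.~J. Adler.
\newblock Random geometric complexes in the thermodynamic regime.
\newblock {\em Probab. Theory Related Fields}, 167:107--142, 2017.

\end{thebibliography}

\end{document}
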